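\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
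\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vX}{\mathfrak{X}}

\title{The Linearizability of Singular Foliations\\ and Poisson Structures Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a polynomial singular foliation, Lie algebroid or Poisson structure is linearizable at a singular point, whether formally, smoothly or analytically. The reason is that every homothety-invariant linear differential system with polynomial coefficients occurs as a linearization problem. We also prove that no algorithm decides whether a linear foliation is nondegenerate, that is, whether all formal (or all analytic) foliations with that linear part are linearizable. The same holds for Lie algebroids.
\end{abstract}

\section{Introduction}

A \emph{singular foliation} is a locally finitely generated, involutive module of vector fields \cite{AS}. At a point where these vector fields vanish, their linear parts form a Lie algebra $\h$, which generates a linear foliation. The \emph{linearization problem} is to decide whether the two foliations are isomorphic near the point. It was studied by Cerveau \cite{Cerveau}, and along leaves by Androulidakis and Zambon \cite{AZ}. Weinstein posed the same problem for Poisson structures \cite{We83} and for Lie algebroids \cite{We00}.

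The classical answers say that certain linear parts are \emph{nondegenerate}: every structure with that linear part is linearizable. Semisimple linear parts are formally nondegenerate \cite{Cerveau,We83,We00}. For Poisson structures and Lie algebroids they are also analytically nondegenerate, and smoothly so in the compact case \cite{Conn1,Conn2,Zung,MZ}. See \cite{DZ,FM} for further cases, and \cite{LGR} for formal results along leaves. For an arbitrary linear part, Zambon \cite{Zambon} showed that the linearizability of a foliation is a Morita invariant. He also showed that it amounts to an injectivity condition together with the existence of an Euler-like symmetry, hence to the solvability of a linear differential system.

We show that the general problem has no effective solution. Below, ``polynomial'' always means polynomial with integer coefficients.

\begin{theorem*}[Theorem~\ref{thm:main}]
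There is no algorithm that decides whether a polynomial singular foliation, Lie algebroid or Poisson structure is linearizable at the origin. This holds for formal, smooth and analytic linearization, even when the dimension and the linear part are fixed. Smooth linearizability remains undecidable among formally linearizable structures, and analytic linearizability remains undecidable among smoothly linearizable ones.
\end{theorem*}

The theorem comes from a converse to Zambon's reduction.

\begin{proposition*}[Proposition~\ref{prop:univ}]
Let $D$ be a matrix of linear differential operators with polynomial coefficients that commutes with homotheties. To every $f$ vanishing to second order one can attach a singular foliation, a Lie algebroid and a Poisson structure whose linear parts depend only on $D$. Each of them is linearizable formally, smoothly or analytically if and only if $Du=f$ has a solution of the same kind.
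\end{proposition*}

These structures are as regular as possible away from a hyperplane: there the foliation is the full tangent bundle and the Poisson structure is symplectic.

One might still hope to determine all nondegenerate linear parts. For foliations and Lie algebroids, our second theorem rules this out.

\begin{theorem*}[Theorem~\ref{thm:nondeg}]
There is no algorithm that decides whether a Lie algebra $\h$, spanned by given integer matrices, is formally nondegenerate as the linear part of a singular foliation or of a Lie algebroid. The same holds for analytic nondegeneracy.
\end{theorem*}

The logical input is the negative solution of Hilbert's tenth problem \cite{Mat}. The idea of turning a Diophantine equation into a differential equation goes back to Adler \cite{Adler}. The equation we use in the formal case is that of Denef and Lipshitz \cite{DL84}, who also obtained undecidability results about analytic solutions \cite{DL89}. The question whether local problems on polynomial differential equations are algorithmically decidable was raised by Arnold \cite{Arnold}, for stability. What is new here is the realization of such equations as linearization problems and, for the second theorem, a construction in which one equation is the \emph{only} obstruction to linearization. We know of no earlier undecidability result for these problems.

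Our results do not cover the linearization of a single vector field. The second theorem does not cover smooth nondegeneracy, nor the nondegeneracy of a Lie algebra with respect to arbitrary Poisson perturbations.

The last section contains examples, among them a Poisson structure of degree two on $\RR^8$ that is smoothly but not analytically linearizable. There we also use \cite{Zambon} to pass to leaves of any dimension and to Morita equivalence.

\section{Singular foliations and their linearization}

We fix the terminology, put differential systems in a convenient form, and prove a linearization criterion for a special class of foliations.

\subsection{Foliations with a given linear part}

We work near the origin of $V=\RR^n$. The letter $\cC$ stands for one of three classes: formal power series, smooth germs or analytic germs. Let $\h$ be a Lie algebra of linear vector fields on $V$, with basis $\{\xi_a\}$.

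\begin{Definition}
A \emph{foliation of class $\cC$ with linear part $\h$} is an involutive $\cC$-module $\cF$ generated by vector fields $X_a=\xi_a+R_a$, where the $R_a$ vanish to second order. It is \emph{linearizable} if some diffeomorphism of class $\cC$, tangent to the identity, maps $\cC\h$ to $\cF$. We call $\h$ \emph{formally} (respectively \emph{analytically}) \emph{nondegenerate} if all formal (respectively analytic) foliations with linear part $\h$ are linearizable in their class.
\end{Definition}

This is the notion of linearizability of \cite{Zambon}, for a leaf that is a point. Having exactly $\dim\h$ generators is the injectivity condition of \cite[Section~2.4]{Zambon}, which is necessary for linearizability. Analytic linearizability implies smooth linearizability, which implies formal linearizability.

\subsection{Lie algebroids and Poisson structures}\label{subsec:alg}

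We call $\h$ \emph{generically free} if the $\xi_a$ are linearly independent at some point. Then a maximal minor of the matrix $(X_a)$ has a nonzero Taylor series, so it is not a zero divisor in $\cC$. Hence $\cF$ is a free module with basis $\{X_a\}$, and it is the module of sections of a Lie algebroid $\cA_\cF$. The linear part of $\cA_\cF$ is the action algebroid $\h\ltimes V$. For the same reason, every Lie algebroid with this linear part has an anchor that is injective on sections, so it is of the form $\cA_\cF$.

Write $[X_a,X_b]=\sum_e c_{ab}^eX_e$. The dual of $\cA_\cF$ carries the Poisson structure $\pi_\cF$ given by
\[
\{p_a,p_b\}=\sum_e c_{ab}^e\,p_e,\qquad \{p_a,f\}=X_a(f),\qquad \{f,g\}=0,
\]
where $f,g$ are functions on $V$. It vanishes at the origin of $V\times\h^*$, and its linear part is the Lie--Poisson structure of $\h\ltimes V^*$.

A Lie algebroid or Poisson structure is \emph{linearizable} if it is isomorphic to its linear part by a map whose derivative at the origin is the identity. An isomorphism of free foliations is the same as an isomorphism of their Lie algebroids, and its dual is a Poisson map. Therefore
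\begin{equation}\label{eq:impl}
\cF\text{ is linearizable}\iff\cA_\cF\text{ is linearizable}\implies\pi_\cF\text{ is linearizable}.
\end{equation}
We call $\cF$ \emph{polynomial} if it comes with generators $X_a$ such that the $X_a$ and the $c_{ab}^e$ are polynomial. Then $\cA_\cF$ and $\pi_\cF$ are polynomial too.

\subsection{Interlude: Homogeneous differential systems}

On $\RR^d$ write $\partial_i=\partial/\partial x_i$ and $\theta_i=x_i\partial_i$. A \emph{homogeneous system} is an equation $Du=f$, where the entries of the matrix $D$ are linear combinations of words in the operators $x_k\partial_i$. These are exactly the operators with polynomial coefficients that commute with homotheties. Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\ZZ^d$, and give $x_i$ the weight $\epsilon_i$.

\begin{Lemma}\label{lem:pfaff}
Given $D$, there are finite-dimensional spaces $W,W'$ and linear maps $A_i,B_i\colon W\to W'$ with the following property. Put $A=\sum_kx_kA_k$. In each class $\cC$, the solutions $u$ of $Du=f$ correspond bijectively to the $W$-valued solutions $U$ of
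\begin{equation}\label{eq:pfaff}
A\,\partial_iU+B_iU=f_i,\qquad i=1,\dots,d.
\end{equation}
Here $f_1$ is $f$ followed by a fixed linear inclusion into $W'$, and $f_i=0$ for $i>1$. If $D$ has integer coefficients, so do $A_i$ and $B_i$.

If $D$ is a scalar polynomial in $\theta_1,\dots,\theta_d$, then $W$ and $W'$ are $\ZZ^d$-graded so that $A_i$ and $B_i$ have weight $-\epsilon_i$ and $u\mapsto U$ preserves weights. The weights of $W$ have coefficient sum $0$, and those of $W'$ have coefficient sum $-1$.
\end{Lemma}

\begin{proof}
Let $l$ be the maximal length of a word in $D$. The components of $U$ are unknowns $U_\mu$, standing for $\mu u$, one for each word $\mu$ of length at most $l$. For each $k$ and each $\mu$ of length less than $l$, impose
\[
x_k\partial_iU_\mu-U_{(x_k\partial_i)\mu}=0,\qquad i=1,\dots,d.
\]
This has the form \eqref{eq:pfaff}, with one summand of $W'$ for each pair $(k,\mu)$. The equation $Du=f$ becomes a relation with constant coefficients among the $U_\mu$. We impose it for $i=1$ in a last summand of $W'$, where the components of $A$ and of $B_2,\dots,B_d$ are zero.

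For the grading, let $|\mu|\in\ZZ^d$ be the weight of the operator $\mu$. Give the summand $\mu$ of $W$ the weight $-|\mu|$, the summand $(k,\mu)$ of $W'$ the weight $-|\mu|-\epsilon_k$, and the last summand the weight $-\epsilon_1$.
\end{proof}

We put $E=W\oplus W'$ and extend $A_i$ and $B_i$ to endomorphisms of $E$ that vanish on $W'$. \emph{The product of any two of them is then zero.}

We will use the following theorem, in which $\NN=\{0,1,2,\dots\}$.

\begin{Theorem}[Davis--Putnam--Robinson--Matiyasevich \cite{Mat}]\label{thm:mrdp}
For every recursively enumerable set $\cS\subset\NN$ there is $P\in\ZZ[n_1,\dots,n_r]$ such that $m\in\cS$ if and only if $P(m,n_2,\dots,n_r)=0$ for some $n_2,\dots,n_r\in\NN$.
\end{Theorem}

Some recursively enumerable sets, such as the halting set, are not decidable.

\subsection{A linearization criterion}\label{subsec:crit}

Split the coordinates of $V$ into two groups $(v,w)$. Let $\cV$ be the space of vector fields of class $\cC$ of the form $g(v)\cdot\partial_w$. Any two of them commute. Suppose that $\h=\h_0\oplus\fa$ is generically free, where
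\begin{itemize}\itemsep=0pt
\item $\h_0$ is a subalgebra whose elements have the form $\alpha v\cdot\partial_v+\beta w\cdot\partial_w$, for matrices $\alpha,\beta$;
\item $\fa$ is an ideal contained in $\cV$.
\end{itemize}
Let $\cV_\fa\subset\cV$ be the span of $\fa$ over the functions of $v$. Let $R\colon\h_0\to\cV$ be a linear map whose values vanish to second order and satisfy
\begin{equation}\label{eq:cocycle}
[\xi,R\xi']-[\xi',R\xi]-R[\xi,\xi']\in\cV_\fa\qquad\text{for all }\xi,\xi'\in\h_0.
\end{equation}
Then $\fa$ and the vector fields $\xi+R\xi$ generate a foliation $\cF_R$ with linear part $\h$.

\begin{Proposition}\label{prop:crit}
In each class $\cC$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(a)$] there is $G\in\cV$, vanishing to second order, with $[\xi,G]-R\xi\in\cV_\fa$ for all $\xi\in\h_0$;
\item[$(b)$] the foliation $\cF_R$ is linearizable;
\item[$(c)$] its Lie algebroid is linearizable;
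\item[$(d)$] its Poisson structure is linearizable.
\end{itemize}
\end{Proposition}

\begin{proof}
For $\xi=\alpha v\cdot\partial_v+\beta w\cdot\partial_w$ and $G=g(v)\cdot\partial_w$ we have
\begin{equation}\label{eq:bracket}
[\xi,G]=\bigl({\rm d}g(\alpha v)-\beta g\bigr)\cdot\partial_w.
\end{equation}
The diffeomorphism $(v,w)\mapsto(v,w+g(v))$ therefore maps $\xi$ to $\xi+[\xi,G]$, and it fixes the elements of $\fa$. So (a) implies (b). By \eqref{eq:impl}, it remains to show that (d) implies (a).

Let $p_a$ be the fiber coordinates corresponding to the generators $\xi_a+R\xi_a$, where $\{\xi_a\}$ is a basis of $\h_0$. Let $q_b$ be those corresponding to a basis $\{L_b(v)\cdot\partial_w\}$ of $\fa$. Write $R\xi_a=r_a(v)\cdot\partial_w$.

The subspace $\{w=0,\ p=0\}$ is coisotropic for the linear Poisson structure. Its image under a linearizing map is a coisotropic submanifold with the same tangent space at the origin, so it is a graph
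\[
Q=\bigl\{w=\tilde g(v,q),\ p_a=H_a(v,q)\bigr\},
\]
with $\tilde g$ and $H_a$ vanishing to second order. Hence $\{p_a-H_a,\,w-\tilde g\}$ vanishes on $Q$.

Functions of $(v,q)$ Poisson commute with each other. The brackets $\{p_a,q_b\}$ vanish for $q=0$, because $\fa$ is an ideal that commutes with $\cV$. Put $g(v)=\tilde g(v,0)$. On $Q\cap\{q=0\}$ we obtain
\[
\beta_ag+r_a-{\rm d}g(\alpha_av)-\sum_b\frac{\partial H_a}{\partial q_b}(v,0)\,L_b(v)=0.
\]
By \eqref{eq:bracket}, this is (a).
\end{proof}

\section{The main theorem}

We state the result for an arbitrary recursively enumerable set. Taking an undecidable one gives the version in the introduction.

\begin{Theorem}\label{thm:main}
Let $\cS\subset\NN$ be recursively enumerable. For each of the following three properties, there are a generically free solvable Lie algebra $\h$ and a computable sequence $(\cF_m)_{m\ge2}$ of polynomial foliations with linear part $\h$ having that property.
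\begin{itemize}\itemsep=0pt
\item[$(i)$] $\cF_m$ is analytically linearizable if $m\notin\cS$, and is not formally linearizable if $m\in\cS$.
\item[$(ii)$] Every $\cF_m$ is smoothly linearizable, and $\cF_m$ is analytically linearizable if and only if $m\notin\cS$.
\item[$(iii)$] Every $\cF_m$ is formally linearizable, and $\cF_m$ is smoothly linearizable if and only if $m\notin\cS$.
\end{itemize}
The Lie algebroids $\cA_{\cF_m}$ and the Poisson structures $\pi_{\cF_m}$ have the same property.
\end{Theorem}

We deduce it from the next statement.

\begin{Proposition}\label{prop:univ}
For every homogeneous operator $D$ there is a generically free solvable Lie algebra $\h$ with the following property. To each $f$ of class $\cC$ vanishing to second order corresponds a foliation $\cF_f$ with linear part $\h$, such that the following are equivalent in the class $\cC$:
\begin{itemize}\itemsep=0pt
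\item the system $Du=f$ has a solution;
\item $\cF_f$ is linearizable;
\item $\cA_{\cF_f}$ is linearizable;
\item $\pi_{\cF_f}$ is linearizable.
\end{itemize}
Away from a hyperplane, $\cF_f$ is the full tangent bundle and $\pi_{\cF_f}$ is symplectic. If $D$ has integer coefficients and $f=p/q$ for polynomials $p,q$ with $q(0)=1$, then $\cF_f$ is polynomial.
\end{Proposition}

\begin{proof}
Put the system in the form \eqref{eq:pfaff}. Take coordinates $v=(x,y)\in\RR^d\times\RR$ and $w\in E$, and denote the $W'$-component of a vector in $E$ by a prime. For $i=1,\dots,d$ and $e\in E$ define
\[
X_i=y\partial_i-B_iw\cdot\partial_w,\qquad T=y\partial_y-w'\cdot\partial_w,\qquad Y_e=(y-A)e\cdot\partial_w.
\]
For $G=g(x,y)\cdot\partial_w$ we have
\begin{equation}\label{eq:XT}
[X_i,G]=(y\partial_ig+B_ig)\cdot\partial_w,\qquad [T,G]=(y\partial_yg+g')\cdot\partial_w.
\end{equation}
Since products of the $A_i$ and $B_i$ vanish,
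\[
[X_i,X_k]=0,\qquad [T,X_i]=X_i,\qquad [X_i,Y_e]=Y_{(B_i-A_i)e},\qquad [T,Y_e]=Y_{e+e'}.
\]
Let $\h_0$ be spanned by $T$ and the $X_i$, and let $\fa=\{Y_e\}$. Then $\h=\h_0\oplus\fa$ is solvable and of the form considered in Section~\ref{subsec:crit}. The space $\cV_\fa$ consists of the vector fields $Y_a=(y-A)a\cdot\partial_w$, where $a(x,y)$ is an $E$-valued function.

Set $RT=0$ and $RX_i=f_i(x)\cdot\partial_w$. Since $f_i$ takes values in $W'$, formula \eqref{eq:XT} gives
\[
[T,RX_i]=RX_i,\qquad [X_i,RX_k]-[X_k,RX_i]=Y_{\partial_if_k-\partial_kf_i}.
\]
So \eqref{eq:cocycle} holds, and we define $\cF_f=\cF_R$. The number of generators equals $\dim V$, and their determinant is $\pm y^{\dim V}$. This shows that $\h$ is generically free, and proves the claims about the complement of the hyperplane $\{y=0\}$.

We now compare \eqref{eq:pfaff} with condition (a) of Proposition~\ref{prop:crit}. Suppose $U$ solves \eqref{eq:pfaff}. The operator preserves degrees and $f$ vanishes to second order, so we may subtract from $U$ its Taylor polynomial of degree one. Then $G=U(x)\cdot\partial_w$ vanishes to second order and satisfies
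\[
[T,G]=0,\qquad [X_i,G]-RX_i=(y-A)\,\partial_iU\cdot\partial_w\in\cV_\fa.
\]
So (a) holds.

Conversely, suppose (a) holds with $G=g\cdot\partial_w$. There are $E$-valued functions $a_i$ with
\[
y\partial_ig+B_ig-f_i=(y-A)a_i.
\]
The $W$-component of this equation says that $a_i$ and $\partial_ig$ have the same $W$-component. Hence $Aa_i=A\partial_ig$. Setting $y=0$, we find that the $W$-component of $g(x,0)$ solves \eqref{eq:pfaff}. The equivalences now follow from Proposition~\ref{prop:crit}.

Finally, let $f=p/q$. We use the generators $T$, $Y_e$ and $\widetilde X_i=q^2(X_i+RX_i)$, which are polynomial and have the same linear parts as before. Their structure functions are polynomial too, because
\[
\bigl[\widetilde X_i,\widetilde X_k\bigr]=y\,\partial_i\bigl(q^2\bigr)\widetilde X_k-y\,\partial_k\bigl(q^2\bigr)\widetilde X_i+q^4\,Y_{\partial_if_k-\partial_kf_i},
\]
while $\bigl[T,\widetilde X_i\bigr]=\widetilde X_i$ and $\bigl[\widetilde X_i,Y_e\bigr]=q^2Y_{(B_i-A_i)e}$.
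\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P$ as in Theorem~\ref{thm:mrdp}, write $P(\theta)=P(\theta_1,\dots,\theta_r)$, and put
\[
\varphi_m=\frac{x_1^m}{(1-x_2)\cdots(1-x_r)}=\sum_{n\in\NN^r,\ n_1=m}x^n.
\]
By Proposition~\ref{prop:univ}, it suffices to give in each case a homogeneous system with the required solvability properties, in which only the right-hand side depends on $m$.

(i) Take $P(\theta)u=\varphi_m$, as in \cite{DL84}. We have $P(\theta)x^n=P(n)x^n$. If $m\in\cS$, there is no formal solution. If $m\notin\cS$, then $\sum_{n_1=m}x^n/P(n)$ is a solution, and it converges because $|P(n)|\ge1$.

(ii) Add two variables $t,z$. We first consider Euler's equation
\begin{equation}\label{eq:euler}
g-t\,\partial_zg=\psi(z),
\end{equation}
with $\psi$ a smooth germ. Its only formal solution is $\sum_kt^k\psi^{(k)}(z)$. It always has a smooth solution, namely
\[
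g=\int_0^\infty e^{-\tau}\psi(z+t\tau)\,{\rm d}\tau,
\]
where $\psi$ is represented by a compactly supported function. Now take the system
\begin{equation}\label{eq:ii}
P(\theta)u+g-t\,\partial_zg=\frac{\varphi_m}{1-z}
\end{equation}
in the unknowns $u,g$. It has a smooth solution with $u=0$. If $m\notin\cS$, it has an analytic solution with $g=0$.

If $m\in\cS$, choose $n$ with $n_1=m$ and $P(n)=0$. For any solution, the coefficient of $x^n$ in $g$ solves \eqref{eq:euler} with $\psi=1/(1-z)$. At $z=0$ its Taylor series is $\sum_kk!\,t^k$, so the solution is not analytic.

(iii) In \eqref{eq:ii}, let all variables and unknowns be complex, and take the derivatives with respect to the real parts of the variables. Add the Cauchy--Riemann equations for $u$ and $g$, each multiplied by a real coordinate. Taking real and imaginary parts gives a homogeneous system with integer coefficients. Its right-hand side has the form $p/q$ required in Proposition~\ref{prop:univ}.

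Formal and analytic solutions of \eqref{eq:ii} complexify to solutions of the new system. A smooth solution of the new system is holomorphic, so its real part restricts to an analytic solution of \eqref{eq:ii}. The claim therefore follows from (ii).
\end{proof}

\section{Nondegenerate linear foliations}

The linear parts used above have many deformations besides the $\cF_f$. We now construct linear parts for which a Diophantine equation is the only source of non-linearizable foliations.

\begin{Theorem}\label{thm:nondeg}
Let $\cS\subset\NN$ be recursively enumerable. There are a space $V$, an integer $m_0$, and a computable sequence of generically free solvable Lie algebras $\h_m$ of linear vector fields on $V$, each spanned by integer matrices, such that for $m\ge m_0$:
\begin{itemize}\itemsep=0pt
\item[$(i)$] if $m\notin\cS$, then $\h_m$ is formally and analytically nondegenerate;
\item[$(ii)$] if $m\in\cS$, then some polynomial foliation with linear part $\h_m$ is not formally linearizable.
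\end{itemize}
The same holds for Lie algebroids with linear part $\h_m\ltimes V$.
\end{Theorem}

The last sentence follows from the others, by Section~\ref{subsec:alg}.

The construction differs from the previous one in three ways. The variable $y$ is replaced by two variables, so that the obstructions become \emph{solutions} of a differential system. Two new variables $s,t$ shift the weight of these obstructions, so that the coefficients of the system cannot be deformed. A torus depending on $m$ then removes all unwanted weights.

\subsection{The Lie algebras}

Take $P$ as in Theorem~\ref{thm:mrdp} and put $d=2r$. Apply Lemma~\ref{lem:pfaff} to the equation $P(\theta_1,\dots,\theta_r)u=0$ on $\RR^d$. We obtain the system
\begin{equation}\label{eq:hom}
A\,\partial_iU+B_iU=0,\qquad i=1,\dots,d.
\end{equation}
Put $K_i=B_i-A_i$.

Let $\Lambda$ be the free abelian group with basis
\[
\mathcal B=\{\epsilon_1,\dots,\epsilon_d,\eta_1,\eta_2,\sigma,\tau,\omega,\zeta\}.
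\]
The \emph{degree} of an element of $\Lambda$ is the sum of its coefficients. We grade $E$ as in Lemma~\ref{lem:pfaff}, but add $\eta_1$ to the weights of $W'$. The weight $|e|$ of a homogeneous $e\in E$ then has degree zero, and $A_i,B_i,K_i$ have weight $\eta_1-\epsilon_i$.

The space $V$ has coordinates $(v,w)$. The coordinates $v$ and their weights are
\[
\begin{array}{c|cccccc}
\text{coordinate}&x_i&y_j&s&t&z_\beta&z_{ij}\\ \hline
\text{weight}&\epsilon_i&\eta_j&\sigma&\tau&2\zeta-\beta&\zeta+\epsilon_i-\eta_j
\end{array}
\]
where $1\le i\le d$, $j\in\{1,2\}$ and $\beta\in\mathcal B$. The coordinates $w=(w_1,w_2,w_3)$ lie in $E^3$. The constant vector fields $e\cdot\partial_{w_1}$, $e\cdot\partial_{w_2}$, $e\cdot\partial_{w_3}$ have the weights
\[
|e|-\omega,\qquad |e|-\omega+\eta_1-\eta_2,\qquad |e|-\omega+\eta_1-\tau.
\]
Every coordinate has a weight of degree one. We write $(g_1,g_2,g_3)$ for $\sum_lg_l\cdot\partial_{w_l}$. Define
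\begin{align*}
X_{i1}&=y_1\partial_i+z_\zeta\,\partial_{z_{i1}}-(B_iw_1,\,K_iw_2,\,K_iw_3),&
Y_e&=\bigl((y_1-A)e,\,y_2e,\,te\bigr),\\
X_{i2}&=y_2\partial_i+z_\zeta\,\partial_{z_{i2}}-(A_iw_2,\,0,\,0),&
Y'_e&=(0,\,0,\,se).
\end{align*}
These vector fields are homogeneous when $e$ is. The weight of $X_{ij}$ is $\eta_j-\epsilon_i$, and that of $Y_e$ is $|e|+\eta_1-\omega$. For $G=(g_1,g_2,g_3)\in\cV$ we have
\begin{equation}\label{eq:XG}
[X_{i1},G]=X_{i1}(g)+(B_ig_1,K_ig_2,K_ig_3),\qquad [X_{i2},G]=X_{i2}(g)+(A_ig_2,0,0),
\end{equation}
where $X_{ij}(g)$ is the componentwise derivative. It follows that
\[
[X_{i1},Y_e]=Y_{K_ie},\qquad [X_{i1},Y'_e]=Y'_{K_ie},\qquad [X_{i2},Y_e]=[X_{i2},Y'_e]=0.
\]
The $X_{ij}$ commute with each other. None of these vector fields depends on $m$.

Put $\nu=\sigma-\omega-\eta_2$. Let $\Xi_m\subset\Lambda$ be the subgroup generated by
\[
\nu+m\epsilon_1\qquad\text{and}\qquad\epsilon_i+m\epsilon_{r+i}\quad(2\le i\le r).
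\]
It is a direct summand of $\Lambda$. An additive map $\chi\colon\Lambda\to\RR$ defines a diagonal vector field $T_\chi$, which acts on any object of weight $\lambda$ as multiplication by $\chi(\lambda)$. Let $\ft_m=\{T_\chi:\chi(\Xi_m)=0\}$, and define
\[
\h_m=\h_0\oplus\fa,\qquad \h_0=\ft_m\oplus\operatorname{Span}\{X_{ij}\},\qquad \fa=\operatorname{Span}\{Y_e,Y'_e\}.
\]
This is a solvable Lie algebra with a computable basis of homogeneous integer matrices. We fix such a basis.

The weights $2\zeta-\beta$ span $\Lambda\otimes\RR$. Consider the components of $\ft_m$ along the $z_\beta$, of the $X_{ij}$ along the $z_{ij}$, of the $Y_e$ along $w_2$, and of the $Y'_e$ along $w_3$. They give a block triangular matrix, which shows that
\begin{equation}\label{eq:minor}
\text{a maximal minor of the basis of $\h_m$ is a nonzero multiple of a monomial.}
\end{equation}
In particular $\h_m$ is generically free, and we are in the setting of Section~\ref{subsec:crit}.

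\begin{proof}[Proof of Theorem~\ref{thm:nondeg}\,(ii)]
Let $m\ge2$ and $P(m,n_2,\dots,n_r)=0$ with $n_i\in\NN$. The monomial $u=x_1^m\prod_{i=2}^r\bigl(x_ix_{r+i}^m\bigr)^{n_i}$ gives a solution $U$ of \eqref{eq:hom}. Write $U_i=\partial_iU$ and $U_{ik}=\partial_i\partial_kU$, and put
\[
R(\ft_m)=0,\qquad RX_{i1}=(0,-sU_i,0),\qquad RX_{i2}=(sU_i,0,0).
\]
The weight of $R$ is $\nu$ plus the weight of $u$, so it lies in $\Xi_m$. Hence \eqref{eq:cocycle} holds when one argument is in $\ft_m$.

Differentiating \eqref{eq:hom} gives $AU_{ik}+A_kU_i+B_iU_k=0$, and therefore $K_iU_k=K_kU_i$. By \eqref{eq:XG}, the brackets $[X_{i1},RX_{k1}]$ and $[X_{i2},RX_{k2}]$ are symmetric in $i,k$, and
\begin{align*}
[X_{i1},RX_{k2}]-[X_{k2},RX_{i1}]&=s\bigl(y_1U_{ik}+B_iU_k+A_kU_i,\ y_2U_{ik},\ 0\bigr)\\
&=s\,Y_{U_{ik}}-t\,Y'_{U_{ik}}.
\end{align*}
So \eqref{eq:cocycle} holds, and $\cF_R$ is a polynomial foliation with linear part $\h_m$.

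Now restrict to the subspace where all the $y$ and $z$ coordinates vanish. There the first component of $[X_{i2},G]$, for any $G\in\cV$, takes values in $W'$. So does the first component of any element of $\cV_\fa$. But the first component $sU_i$ of $RX_{i2}$ takes values in $W$, and it is nonzero for $i=1$. Thus condition (a) of Proposition~\ref{prop:crit} fails formally.
\end{proof}

\subsection{The obstructions}

Write $\h=\h_m$. Let $\cP$ be the ring of polynomial functions on $V$, and $\vX=\cP\otimes V$ the space of polynomial vector fields. The natural map $\rho\colon\cP\otimes\h\to\vX$ is injective and $\h$-equivariant. Denote its cokernel by $N$, and the part of $N$ of polynomial degree $j$ by $N_j$. All these modules are $\Lambda$-graded, and so is their Lie algebra cohomology.

Let $\ell\colon\Lambda\to\ZZ$ be the sum of the coefficients of $\sigma,\tau,\omega,\zeta$. It vanishes on $\Xi_m$, on $\nu$, and on the weights of $E$ and of the coordinates $x,y$. \emph{It is positive on the weights of all other coordinates.}

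\begin{Lemma}\label{lem:local}
There is $m_0\ge2$ such that for all $m\ge m_0$ and all nonzero $\lambda\in\Xi_m$,
\[
H^\bullet\bigl(\h,\cP\bigl[y^{-1}\bigr]\otimes F\bigr)_\lambda=0
\]
for $y\in\{y_1,y_2,y_1y_2\}$ and $F\in\{\h,V\}$.
\end{Lemma}

\begin{proof}
Choose $j$ such that $y_j$ divides $y$, and let $\fr\subset\h$ be the abelian subalgebra spanned by $X_{1j},\dots,X_{dj}$. The Hochschild--Serre spectral sequence of the subalgebra $\fr$ \cite{HS} converges to the cohomology in question. Its first page is
\[
H^\bullet\Bigl(\fr,\ \textstyle\bigwedge^\bullet(\h/\fr)^*\otimes\cP\bigl[y^{-1}\bigr]\otimes F\Bigr).
\]
Write $\cP\bigl[y^{-1}\bigr]=\mathcal O\otimes\cP'$, where $\mathcal O=\RR[x,y_1,y_2]\bigl[y^{-1}\bigr]$ and $\cP'$ is the polynomial ring in the other coordinates. This is a tensor product of $\fr$-modules. The part of the first page with $\ell=0$ is $H^\bullet(\fr,\mathcal O\otimes F')$, where $F'$ is the part with $\ell=0$ of $\bigwedge^\bullet(\h/\fr)^*\otimes\cP'\otimes F$.

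By the positivity of $\ell$, the space $F'$ is finite-dimensional. Its weights lie in a finite set that does not depend on $m$, since $\ft_m$ has weight zero. Choose $m_0$ larger than the absolute values of all their coefficients.

The $X_{ij}$ raise the coefficient of $\eta_j$ by one. Hence $F'$ has a filtration by graded $\fr$-submodules with trivial one-dimensional quotients. On $\mathcal O$, the field $X_{ij}$ acts as $y_j\partial_i$, and $y_j$ is invertible. So the complex computing $H^\bullet(\fr,\mathcal O)$ is the polynomial de Rham complex in the variables $x$, and its cohomology consists of the functions of $y_1,y_2$.

It follows that every weight of $H^\bullet(\fr,\mathcal O\otimes F')$ has the same $\epsilon$-coefficients as some weight of $F'$. These are smaller than $m_0$ in absolute value. On the other hand, a nonzero $\lambda\in\Xi_m$ has an $\epsilon$-coefficient that is a nonzero multiple of $m$.
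\end{proof}

\begin{Proposition}\label{prop:H1}
If $m\ge m_0$ and $m\notin\cS$, then $H^1(\h,N_j)=0$ for all $j\ge2$.
\end{Proposition}

\begin{proof}
A cochain with values in $N_j$ has weights of degree $j-1$, so these weights are nonzero. The subalgebra $\ft_m$ acts trivially on the cohomology of $\h$, so only weights in $\Xi_m$ contribute. We must therefore show that $H^1(\h,N)_\lambda=0$ for every nonzero $\lambda\in\Xi_m$.

Consider the exact sequence of graded $\h$-modules
\[
0\to\cP\to\cP\bigl[y_1^{-1}\bigr]\oplus\cP\bigl[y_2^{-1}\bigr]\to\cP\bigl[(y_1y_2)^{-1}\bigr]\to\cH\to0,
\]
which defines $\cH$. The monomials $y_1^{-k}y_2^{-l}$ with $k,l\ge1$ form a basis of $\cH$ over the polynomials in the coordinates other than $y_1,y_2$. By Lemma~\ref{lem:local},
\[
H^q(\h,\cP\otimes F)_\lambda\cong H^{q-2}(\h,\cH\otimes F)_\lambda\qquad\text{for }F\in\{\h,V\},
\]
and these isomorphisms are compatible with $\rho$. In particular $H^1(\h,\vX)_\lambda=0$. The long exact sequence of $0\to\cP\otimes\h\to\vX\to N\to0$ now gives
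\begin{equation}\label{eq:H1}
H^1(\h,N)_\lambda\cong\bigl\{\kappa\in(\cH\otimes\h)_\lambda:\ \kappa\text{ is $\h$-invariant and }\rho(\kappa)=0\bigr\}.
\end{equation}

Let $\kappa$ belong to the right-hand side. Multiplication by a $z$ coordinate is injective on $\cH$. So the components of $\rho(\kappa)$ along the $z_\beta$ show that $\kappa$ has no $\ft_m$-part, and those along the $z_{ij}$ then show that it has no $X_{ij}$-part. Thus $\kappa=Y_a+Y'_b$ with $a,b\in\cH\otimes E$, and
\[
(y_1-A)a=0,\qquad y_2a=0,\qquad ta+sb=0.
\]
The last equation gives $a=sq$ and $b=-tq$ for some $q$, which satisfies $y_2q=0$ and $y_1q=Aq$. Since $A^2=0$, this means that
\[
q=y_1^{-1}y_2^{-1}\,U+y_1^{-2}y_2^{-1}\,AU,
\]
where $U$ is an $E$-valued polynomial that does not involve $y_1,y_2$.

The weight of $U$ is $\lambda-\nu$. As $\ell(\lambda-\nu)=0$, the polynomial $U$ depends only on $x$. Suppose $U\ne0$. Then the coefficient of $\sigma$ in $\lambda$ is $1$, so
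\begin{equation}\label{eq:wtU}
\lambda-\nu=m\epsilon_1+\sum_{i=2}^rn_i(\epsilon_i+m\epsilon_{r+i})
\end{equation}
for some integers $n_i$. The coefficient of $\eta_1$ in this weight is zero, so $U$ takes values in $W$.

The field $X_{i1}$ acts on $\kappa$ by applying $y_1\partial_i+K_i$ to $q$. In $\cH\otimes E$ we compute
\[
(y_1\partial_i+K_i)\,q=y_1^{-1}y_2^{-1}\bigl(\partial_i(AU)+K_iU\bigr)=y_1^{-1}y_2^{-1}\bigl(A\,\partial_iU+B_iU\bigr).
\]
Since $\kappa$ is invariant, $U$ solves \eqref{eq:hom}. By Lemma~\ref{lem:pfaff}, it corresponds to a nonzero solution of $P(\theta)u=0$ of weight \eqref{eq:wtU}. That solution is a multiple of a monomial, so $n_i\ge0$ and $P(m,n_2,\dots,n_r)=0$. This contradicts $m\notin\cS$. Hence $\kappa=0$.
\end{proof}

\subsection{Convergence}

Fix $m\ge m_0$ with $m\notin\cS$, and let $\{\xi_a\}$ be the chosen basis of $\h=\h_m$. Let $\vX_j$ be the space of homogeneous vector fields of polynomial degree $j$. Denote by $|\cdot|$ the sum of the absolute values of the coefficients of a polynomial object. The letter $C$ stands for constants that depend only on $\h$.

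\begin{Lemma}\label{lem:est}
Let $j\ge2$, and let $R\colon\h\to\vX_j$ be a linear map that induces a cocycle with values in $N_j$. There are $Z\in\vX_j$ and homogeneous polynomials $b_a^e$ of degree $j-1$ such that
\[
R\xi_a+[\xi_a,Z]=\sum_eb_a^e\,\xi_e,\qquad |Z|+|b|\le j^C|R|.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:minor} and Cramer's rule, $|b|\le C|\rho(b)|$, because multiplication by a monomial preserves $|\cdot|$. Also $|[\xi_a,Z]|\le Cj|Z|$. So it suffices to bound $Z$. The norm is additive over weights, so we may assume that $R$ has a single weight $\lambda$.

If $\lambda\notin\Xi_m$, some basis element $T_\chi$ of $\ft_m$ has $|\chi(\lambda)|\ge1$. The cocycle identity gives $\chi(\lambda)R\xi\equiv[\xi,RT_\chi]$ modulo $\cP\h$. We take $Z=-RT_\chi/\chi(\lambda)$.

If $\lambda\in\Xi_m$, the equation for $(Z,b)$ has a solution of weight $\lambda$, by Proposition~\ref{prop:H1}. It is a linear system of bounded size. Indeed, $\ell(\lambda)=0$ allows only finitely many monomials in the coordinates other than $x,y$, and the weight then determines the exponents of $x$ and $y$. The coefficients of the system are integers bounded by $Cj$. Cramer's rule, applied to a nonzero minor of maximal size, gives the estimate.
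\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}\,(i)]
We use the classical iteration that doubles the order of contact at each step, as in \cite{Conn1,Zung}. Suppose $\cF$ has generators $X_a=\xi_a+R_a$, where the $R_a$ vanish to order $k\ge2$. Write
\[
[X_a,X_{a'}]=\sum_e\bigl(c_{aa'}^e+\gamma_{aa'}^e\bigr)X_e,
\]
where the $c_{aa'}^e$ are the structure constants of $\h$. Then
\[
[\xi_a,R_{a'}]-[\xi_{a'},R_a]-\sum_ec_{aa'}^eR_e+[R_a,R_{a'}]=\sum_e\gamma_{aa'}^e(\xi_e+R_e).
\]
The left-hand side vanishes to order $k$. As $\rho$ is injective, $\gamma$ vanishes to order $k-1$. The terms $[R_a,R_{a'}]$ and $\gamma R$ thus vanish to order $2k-1$. Hence the homogeneous components $R^{(j)}$ with $k\le j\le2k-2$ induce cocycles.

Apply Lemma~\ref{lem:est} to each of them, and let $Z$ and $b$ be the sums of the solutions. Put
\[
\Phi={\rm id}+Z,\qquad X'_a=\Phi_*\Bigl(X_a-\sum_eb_a^eX_e\Bigr).
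\]
The $X'_a$ generate $\Phi_*\cF$. Modulo terms of order $2k-1$,
\[
X'_a\equiv\xi_a+R_a-\sum_eb_a^e\xi_e+[\xi_a,Z]\equiv\xi_a.
\]
We iterate with $k=2,3,5,9,\dots$. The compositions of the maps $\Phi$ converge to a formal diffeomorphism $\Psi$, and $\Psi_*\cF$ agrees with $\cC\h$ to every order. By Krull's intersection theorem the two modules are equal, over the formal power series and, if $\Psi$ converges, over the analytic germs.

It remains to show that $\Psi$ converges when $\cF$ is analytic. Let $\Delta_\varrho$ be the complex polydisc of radius $\varrho$, and use the maximum norm on $V\otimes\mathbb C$. Suppose that, at the step of order $k$, the $R_a$ are holomorphic on $\Delta_\varrho$ and bounded there by $\varrho$. For $k=2$ this holds if $\varrho$ is small.

Cauchy's estimates give $\bigl|R^{(j)}\bigr|\le j^C\varrho^{1-j}$. Let $0<\delta<1$. By Lemma~\ref{lem:est} and the Schwarz lemma, the four quantities
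\[
R/(\delta\varrho),\qquad Z/(\delta\varrho),\qquad {\rm d}Z,\qquad b
\]
are bounded on $\Delta_{\delta\varrho}$ by $k^{C}\delta^{k-1}$. Choose $\delta=k^{-(C+c)/(k-1)}$, with a constant $c\ge2$ to be fixed. The bound becomes $k^{-c}$.

Put $\varrho'=(1-k^{-c})\delta\varrho$. By the contraction principle, $\Phi^{-1}$ is defined on $\Delta_{\varrho'}$ and maps it into $\Delta_{\delta\varrho}$. On $\Delta_{\varrho'}$, the fields $X'_a-\xi_a$ are bounded by $C'k^{-c}\delta\varrho$, where $C'$ depends only on $\h$. This is at most $\varrho'$ once $c$ is large enough, independently of $k$. So the hypothesis holds at the next step.

The product of the factors $(1-k^{-c})\,k^{-(C+c)/(k-1)}$ over $k=2^l+1$, $l\ge0$, is positive. Hence the compositions of the maps $\Phi^{-1}$ are holomorphic and uniformly bounded on a fixed polydisc. Their Taylor series converge to that of $\Psi^{-1}$, which is therefore analytic.
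\end{proof}

\section{Examples and an application}

\subsection{Examples}

The classical examples of divergent linearizations come from small divisors. In the following one, all eigenvalues are zero.

\begin{Example}[Euler's series]
On $\RR^5$, with coordinates $(t,z,y,w,w')$, consider the foliation generated by
\[
(1-z)(y\partial_z+w\partial_{w'})+z^2\partial_{w'},\qquad y\partial_w-t\partial_{w'},\qquad y\partial_{w'}.
\]
After dividing the first generator by $1-z$, it has the form of Section~\ref{subsec:crit}, with $\h_0$ spanned by $y\partial_z+w\partial_{w'}$. As in the proof of Proposition~\ref{prop:univ}, condition (a) of Proposition~\ref{prop:crit} is equivalent to the solvability of
\[
g-t\,\partial_zg=-\frac{z^2}{1-z}.
\]
This is an instance of \eqref{eq:euler}. It has a smooth solution, but its formal solution restricts to $-\sum_{k\ge2}k!\,t^k$ on $z=0$. So the foliation is smoothly linearizable and not analytically linearizable.

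The same is true of its Poisson structure on $\RR^8$, whose nonzero brackets are
\begin{gather*}
\{p_1,z\}=(1-z)y,\qquad \{p_1,w'\}=(1-z)w+z^2,\qquad \{p_1,p_2\}=-(1-z)p_3,\\
\{p_2,w\}=y,\qquad \{p_2,w'\}=-t,\qquad \{p_3,w'\}=y.
\end{gather*}
Its linear part is a nilpotent Lie algebra.
\end{Example}

\begin{Remark}
In the proof of Proposition~\ref{prop:univ}, the generator $T$ only serves to make the foliation transitive on each side of a hyperplane. If it is omitted, the equivalences still hold and $\h\ltimes V^*$ is nilpotent. So Theorem~\ref{thm:main} also holds with a nilpotent linear part.
\end{Remark}

\begin{Example}
The Riemann hypothesis is equivalent to the unsolvability of a particular Diophantine equation \cite{DMR}. The construction in Theorem~\ref{thm:main}\,(i) turns that equation into a polynomial Poisson structure which is linearizable, in any of the three senses, if and only if the Riemann hypothesis holds.
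\end{Example}

\subsection{Leaves of higher dimension and Morita equivalence}

Two foliated manifolds are \emph{Hausdorff Morita equivalent} if they have the same pullback to a third manifold, along surjective submersions with connected fibers \cite{GZ}. By \cite[Theorem~3.1]{Zambon}, such an equivalence preserves smooth linearizability around corresponding embedded leaves. We regard a polynomial foliation as a smooth singular foliation on $V$.

\begin{Corollary}
Let $\cS$, $\h$ and $\cF_m$ be as in Theorem~$\ref{thm:main}\,(i)$, and let $L$ be a connected manifold. The following are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $m\notin\cS$;
\item[$(b)$] the pullback of $\cF_m$ to $L\times V$ is smoothly linearizable around the leaf $L\times\{0\}$;
\item[$(c)$] $\cF_m$ and the linear foliation of $\h$, restricted to suitable neighborhoods of the origin, admit a Hausdorff Morita equivalence under which the origins correspond.
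\end{itemize}
In particular, linearizability is undecidable around leaves of any given diffeomorphism type, and so is the local Hausdorff Morita equivalence of polynomial foliations.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}\,(i), condition (a) says that $\cF_m$ is smoothly linearizable. The projection $L\times V\to V$ is a Hausdorff Morita equivalence, so (a) and (b) are equivalent by Zambon's theorem. An isomorphism is such an equivalence, so (a) implies (c). A linear foliation is linearizable, so (c) implies (a), again by Zambon's theorem.
\end{proof}

\end{document}
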